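\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{corr}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{hypo}[equation]{Hypothesis}
\newtheorem{cons}[equation]{Construction}
\newtheorem{exam}[equation]{Example}
\newtheorem{nota}[equation]{Notation}
\newtheorem*{outl}{Outline}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\rt}{A(\sqrt[m]{a})}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Pg}{\mathrm{Perf}^{\mathrm{gr}}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
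\newcommand{\map}{\mathrm{map}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bpn}{BP\langle n\rangle}

\title[Wildly ramified root adjunctions]{Wildly ramified root adjunctions and their algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\to\rt$ be the extension of $E_1$-rings that adjoins an $m$th root to a class $a$. Ausoni, Bay{\i}nd{\i}r and Moulinos proved that $K(A)$ splits off $K(\rt)$ when $A$ is connective and $p$-local, $|a|>0$ and $p\nmid m$. We show that this fails for every $m$ divisible by $p$, and we prove a splitting theorem that needs none of these assumptions. The summand is a homotopy orbit spectrum built from $K(A)$ and $K(A/a)$. It agrees with $K(A)$ away from $m$, and it splits off after every telescopic localization. When $m$ is a power of $p$, we identify its complement in terms of $\THH$. We deduce that chromatic redshift is inherited by all root adjunctions, tame or wild.
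\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an $E_1$-ring and let $a\in\pi_{mk}A$, where $m>0$ and $k\geq0$ is even. When $a$ is central in the structured sense of Hypothesis~\ref{hypo}, Ausoni, Bay{\i}nd{\i}r and Moulinos \cite{ABM} construct a map of $E_1$-rings $A\to\rt$ with
\[\pi_*\rt\cong\pi_*(A)[z]/(z^m-a).\]
In this paper we describe the effect of this extension on algebraic $K$-theory for arbitrary $m$. Our main interest is in the primes $p$ dividing $m$, where the ramification is wild.

The main theorem of \cite{ABM} is about tame ramification. It says that $K(A)\to K(\rt)$ is split injective if $A$ is connective and $p$-local, $k>0$ and $p\nmid m$ \cite[Theorem 1.1]{ABM}. Connectivity can be dropped after $T(j)$-localization for $j\geq2$ \cite[Corollary 5.11]{ABM}. The proof identifies $\THH(A)$ with the weight zero part of $\THH(\rt)$, and this requires $m$ to be a unit. Tame extensions have since been studied further. Bay{\i}nd{\i}r \cite{Bay} used them to compute $T(2)_*K(ku/p)$, and Ben-Moshe, Carmeli, Schlank and Yanovski \cite{BMCSY} determined the localized $K$-theory of the chromatic cyclotomic extensions, the first of which has degree $p-1$. We know of no earlier splitting theorem for general wild root adjunctions. The tame statement is in fact false for them, see Theorem~\ref{intro sharp}.

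What has to change is the summand. The ring $\rt$ is graded by $\Z/m$, and this group acts on the $\infty$-category $\Pg(\rt)$ of perfect graded modules by shifting weights. We set
\[K^{[m]}(A):=K\big(\Pg(\rt)\big)_{h\Z/m}.\]
This spectrum is built from $K(A)$ and the $K$-theory of the quotient $E_1$-ring $A/a$. Indeed, let $K(A\mid a)$ be the cofiber of the transfer $K(A/a)\to K(A)$. We show in Proposition~\ref{prop cofiber} that $\Z/m$ acts on $K(A\mid a)$ and that there is a cofiber sequence
\[K(A/a)\to K^{[m]}(A)\to K(A\mid a)_{h\Z/m}.\]
The map induced by $A\to\rt$ factors as
\[K(A)\xrightarrow{\ \eta\ }K^{[m]}(A)\xrightarrow{\ \alpha\ }K(\rt).\]

\begin{theo}[Theorems \ref{theo tame}, \ref{theo split} and \ref{theo wild}]\label{intro main}
Assume only Hypothesis~\ref{hypo}. Let $p$ be any prime and let $j\geq1$.
\begin{enumerate}
\item After inverting $m$, the map $\eta$ is an equivalence and $\alpha$ is the inclusion of a wedge summand. If $A$ is connective, $k>0$ and $m$ is a unit in $\pi_0A$, then $K(A)\to K(\rt)$ is the inclusion of a wedge summand integrally.
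\item The map $L_{T(j)}\alpha$ is the inclusion of a wedge summand. Moreover, $T(j)\wedge K(A)$ lies in the thick subcategory of spectra generated by $T(j)\wedge K(\rt)$. If $p\mid m$, so does $T(j)\wedge K(A/a)$.
\item If $m$ is a power of $p$, then
\[L_{T(j)}K(\rt)\simeq L_{T(j)}\Big(K^{[m]}(A)\vee\bigvee_{0<i<m}\Sigma\big(\THH(\rt)_i\big)_{hS^1}\Big),\]
where $(-)_i$ denotes the part of weight $i$. If in addition $L_{T(j)}A\simeq0$, then $L_{T(j)}\alpha$ is an equivalence.
\end{enumerate}
\end{theo}

Part (1) contains both splitting results of \cite{ABM} quoted above, and it has a short proof by transfers. Parts (2) and (3) are the substance of this paper. For general $m$, part (3) reduces the computation of $L_{T(j)}K(\rt)$ to the tame case (Remark~\ref{rema general m}). For the tame case we give no new description of the complement.

Let $n\geq1$. As in \cite{ABM}, a spectrum has \emph{height} $n$ if $n$ is the largest $j$ for which its $T(j)$-localization is non-zero, and an $E_1$-ring of height $n$ \emph{exhibits redshift} if its $K$-theory has height $n+1$. The next statement removes the assumptions $p\nmid m$ and $|a|>0$ from \cite[Corollary 1.2]{ABM}, and adds an exact criterion in the purely wild case.

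\begin{corr}[Corollary \ref{corr redshift}]\label{intro redshift}
Assume Hypothesis~\ref{hypo} with $A$ of height $n$. If $A$ exhibits redshift, then $\rt$ does too. If $m=p^r>1$, then $\rt$ exhibits redshift if and only if at least one of $L_{T(n+1)}K(A)$ and $L_{T(n+1)}K(A/a)$ is non-zero.
\end{corr}

One cannot replace $K^{[m]}(A)$ by $K(A)$ in part (2) of Theorem~\ref{intro main}, even if all the other assumptions of \cite{ABM} are kept.

\begin{theo}[Theorem \ref{theo sharp}]\label{intro sharp}
Let $p\mid m$ and $n\geq1$. There is a connective $p$-local $E_\infty$-ring $A$ of height $n$, with even homotopy groups, and a class $a\in\pi_{2m}A$ such that $K(A)\to K(\rt)$ has no retraction, even after $T(n+1)$-localization.
\end{theo}

Our starting point is to regard graded $\rt$-modules as sheaves on a root stack. We prove an $E_1$-analogue of the semiorthogonal decomposition of root stacks due to Ishii and Ueda \cite{IU}, see also \cite{BLS,SST}. This turns $\alpha$ into an assembly map for a finite group, and here we rely on several existing ideas. That assembly maps of finite groups split chromatically, by way of the norm, is due to Malkiewich \cite{Mal} for group rings; the categorical form appears in the work of Clausen, Mathew, Naumann and Noel \cite{CMNN2}. The last sentence of Theorem~\ref{intro main}(3) can also be deduced from the descent theorem of \cite{CMNN2}. The formula for the complement is modeled on the computation by Hesselholt and Nikolaus \cite{HN} of the cofiber of the assembly map for $\TC(R[C_p])$, see also \cite{LRRV}.

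If $A$ is an $E_\infty$-ring and $\rt$ is an $A$-algebra, the first claim of Corollary~\ref{intro redshift} follows from the transfer and nilpotence arguments of \cite{CMNN1}. These use the ring structure of $K(A)$, which is absent for $E_1$-rings. In its place we use the affineness theorem of Barthel, Carmeli, Schlank and Yanovski \cite{BCSY}.

\begin{outl}
Section~\ref{sec recollections} collects the results we quote and sets up assembly maps for graded rings. In Section~\ref{sec graded} we decompose the graded modules over a root adjunction. Parts (1) and (2) of Theorem~\ref{intro main} are proved in Section~\ref{sec splitting}, and part (3) in Section~\ref{sec wild}. Section~\ref{sec redshift} contains the applications to redshift and the counterexamples.
\end{outl}

\begin{nota}\leavevmode
\begin{enumerate}
\item Our conventions on $\infty$-categories are those of \cite{HA}. Modules are left modules unless we say otherwise.
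\item We fix a prime $p$ and an integer $j\geq1$. We let $T(j)=v^{-1}F$ be the telescope of a finite spectrum $F$ of type $j$, and write $L=L_{T(j)}$. We put $T(0)=\sph[1/p]$.
\item We use non-connective $K$-theory. The theorems also hold for connective $K$-theory, which is again additive and differs from it by a bounded above spectrum.
\end{enumerate}
\end{nota}

\section{Recollections on assembly maps}\label{sec recollections}

\subsection{Results from the literature}

\begin{theo}\label{theo quoted}
Let $G$ be a finite group.
\begin{enumerate}
\item[(a)] \cite{Kuhn} For a $T(j)$-local spectrum $Y$ with $G$-action, the norm $L(Y_{hG})\to Y^{hG}$ is an equivalence.
\item[(b)] \cite[Theorem B(1)]{BCSY} If $G$ is a $p$-group, then $Y\mapsto Y^{hG}$ is an equivalence from $T(j)$-local spectra with $G$-action to $T(j)$-local $(L\sph)^{hG}$-modules. In particular, $Y^{hG}\simeq0$ implies $Y\simeq0$.
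\item[(c)] \cite[Purity Theorem]{LMMT} A map of $E_1$-rings that is a $T(j-1)\vee T(j)$-equivalence induces a $T(j)$-equivalence on $K$-theory.
\item[(d)] \cite{DGM} For a connective $E_1$-ring $R$, the map $R\to\pi_0R$ induces an equivalence on the fiber of the trace $K/p\to\TC/p$.
\item[(e)] \cite[Theorem C and Proposition 4.1]{CMNN2} If $G$ is a $p$-group acting on an $\sph[1/p]$-linear idempotent complete stable $\infty$-category $\mathcal C$, then $K(\mathcal C)_{hG}\to K(\mathcal C_{hG})$ is a $T(1)$-equivalence.
\end{enumerate}
\end{theo}

\subsection{Graded modules}

Let $\mathrm{Cat}^{\mathrm{perf}}$ be the $\infty$-category of small idempotent complete stable $\infty$-categories. By an \emph{additive invariant} we mean a functor $E\colon\mathrm{Cat}^{\mathrm{perf}}\to\Sp$ that takes semiorthogonal decompositions to wedge sums. Examples are $K$, $\THH$ and $\TC$. Such a functor preserves finite products and sends the suspension functor to $-1$. We write $E(R)$ for $E(\Perf(R))$, and use the same symbol for an exact functor and the map it induces.

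An \emph{$m$-graded ring} is an $E_1$-algebra $R$ in $\Sp^{\Z/m}=\mathrm{Fun}(\Z/m,\Sp)$ with the Day convolution. Its underlying ring $\bigvee_iR_i$ is also denoted by $R$. For a graded module $M$, let $M(i)$ be the shift with $M(i)_w=M_{w-i}$, so that $\map(R(i),M)\simeq M_i$. The compact objects of $\LMod_R(\Sp^{\Z/m})$ form the thick subcategory $\Pg(R)$ generated by the $R(i)$. Hence
\begin{equation}\label{eq Lambda}
\Pg(R)\simeq\Perf(\Lambda R),\qquad \Lambda R:=\mathrm{End}\Big(\bigvee_iR(i)\Big)^{\mathrm{op}}\simeq\bigvee_{i,i'}R_{i-i'}.
\end{equation}
As a spectrum, $\Lambda R$ is naturally a wedge of $m$ copies of $R$. So $\Lambda$ commutes with truncations, connective covers, pullbacks and inverting $p$, and it preserves $T(i)$-equivalences for all $i\geq 0$.

The shifts define an action of $\Z/m$ on $\Pg(R)$.

\begin{lemm}\label{lemm orbits}
Forgetting the grading gives an equivalence $\Pg(R)_{h\Z/m}\simeq\Perf(R)$ in $\mathrm{Cat}^{\mathrm{perf}}$.
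\end{lemm}

\begin{proof}
In presentable stable $\infty$-categories, $\Sp^{\Z/m}$ is the group algebra of $\Z/m$, and the sum functor $\Sp^{\Z/m}\to\Sp$ is its augmentation. Therefore
\[\LMod_R(\Sp^{\Z/m})_{h\Z/m}\simeq\LMod_R(\Sp^{\Z/m})\otimes_{\Sp^{\Z/m}}\Sp\simeq\LMod_R(\Sp),\]
where the second equivalence is \cite[Theorem 4.8.4.6]{HA}. Since Ind-completion preserves colimits, we may pass to compact objects.
\end{proof}

For an additive invariant $E$ we obtain the \emph{assembly map}
\[\alpha_E\colon E(\Pg(R))_{h\Z/m}\to E(R),\]
whose cofiber we denote by $W_E(R)$. If $R$ is concentrated in weight zero, then $\Pg(R)$ is a product of $m$ freely permuted copies of $\Perf(R)$, and so $W_E(R)\simeq0$.

The following is the argument of \cite{Mal} and \cite[Section 2]{CMNN2}.

\begin{prop}\label{prop norm}
For every $m$-graded ring $R$ and every additive invariant $E$, the map $L\alpha_E$ admits a retraction.
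\end{prop}

\begin{proof}
Put $C=\Z/m$ and $\G=\Pg(R)$. For an object $X$ with $C$-action in a semiadditive $\infty$-category, the norm $X_{hC}\to X^{hC}$ is adjoint to the $C\times C$-equivariant composite
\[X\to\prod_CX\simeq\coprod_CX\to X,\]
see \cite[Section I.1]{NS}. This applies to $\G$ in $\mathrm{Cat}^{\mathrm{perf}}$. The displayed composite involves only finite biproducts, which $LE$ preserves. It follows that
\[L\big(E(\G)_{hC}\big)\xrightarrow{L\alpha_E}LE(\G_{hC})\xrightarrow{LE(\mathrm{Nm})}LE(\G^{hC})\to\big(LE(\G)\big)^{hC}\]
is the norm of $LE(\G)$. It is an equivalence by Theorem~\ref{theo quoted}(a).
\end{proof}

\section{Graded modules over a root adjunction}\label{sec graded}

\subsection{Root adjunction}

For even $k\geq0$, let $\sph[\sigma_k]$ be the $\Z$-graded $E_2$-ring of \cite[Section 3]{ABM}. As a graded $E_1$-ring it is free on a class $\sigma_k$ of degree $k$ and weight $1$. Its part in weights divisible by $d$ is the $E_2$-ring $\sph[\sigma_{dk}]$, with $\sigma_{dk}=\sigma_k^d$. Projection to weight zero is a map of graded $E_2$-rings $\sph[\sigma_k]\to\sph$.

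\begin{hypo}[{\cite[Hypothesis 4.4]{ABM}}]\label{hypo}
We are given $m>0$, an even $k\geq0$, and an $E_1$-algebra $A$ in right $\sph[\sigma_{mk}]$-modules. The class $a\in\pi_{mk}A$ is the image of $\sigma_{mk}$.
\end{hypo}

Such a structure exists whenever $A$ is an algebra over an $E_2$-ring with even homotopy groups and $a$ comes from that ring \cite[Proposition 4.5]{ABM}.

\begin{cons}[{\cite[Construction 4.6]{ABM}}]\label{cons root}
Reduce all weights modulo $m$ and place $A$ in weight zero. Base change gives $m$-graded rings
\[B:=\rt=A\wedge_{\sph[\sigma_{mk}]}\sph[\sigma_k],\qquad A/a:=A\wedge_{\sph[\sigma_{mk}]}\sph\simeq B\wedge_{\sph[\sigma_k]}\sph.\]
We have $B_0\simeq A$, and $A/a$ is concentrated in weight zero. We write $z\in\pi_kB$ for the image of $\sigma_k$, so that $B/z\simeq A/a$.

Suppose that $m=de$. Let $A'=A(\sqrt[d]{a})=A\wedge_{\sph[\sigma_{mk}]}\sph[\sigma_{ek}]$, and let $a'$ be the image of $\sigma_{ek}$. Base change is transitive, so
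\begin{equation}\label{eq transitive}
\rt\simeq A'(\sqrt[e]{a'})\qquad\text{and}\qquad A'/a'\simeq A/a.
\end{equation}
The $e$-grading on $A'(\sqrt[e]{a'})$ is the reduction of the $m$-grading on $\rt$.
\end{cons}

\subsection{A semiorthogonal decomposition}

For the rest of this section let $m\geq2$, since there is nothing to prove for $m=1$, and put $\G=\Pg(B)$. We use two adjunctions. The functor $\iota N=B\wedge_AN$ from $A$-modules to graded $B$-modules is left adjoint to $\ev_0M=M_0$. The base change functor $\rho$ from graded $B$-modules to graded $A/a$-modules is left adjoint to restriction of scalars, which we call $s$. Since $A/a$ is concentrated in weight zero, $\rho$ and $s$ have components $\rho_i\dashv s_i$ for $i\in\Z/m$. Here $\rho_iM=(\rho M)_i$, and $s_i$ places an $A/a$-module in weight $i$.

Because $B$ is an algebra in the monoidal $\infty$-category $\mathcal V$ of graded right $\sph[\sigma_k]$-modules, graded $B$-modules are the same as $B$-modules in $\mathcal V$. They are therefore right-tensored over $\mathcal V$, and $s\rho M\simeq M\wedge_{\sph[\sigma_k]}\sph$. The cofiber sequence $\Sigma^k\sph[\sigma_k](1)\to\sph[\sigma_k]\to\sph$ in $\mathcal V$ gives a natural cofiber sequence of graded $B$-modules
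\begin{equation}\label{eq z}
\Sigma^kM(1)\xrightarrow{\ z\ }M\to s\rho M,
\end{equation}
in which the second map is the unit of the adjunction.

\begin{lemm}\label{lemm functors}
The functors $\iota$, $\ev_0$, $\rho_i$ and $s_i$ preserve perfect modules, and the following hold.
\begin{enumerate}
\item We have $\rho_i\iota\simeq0$ for $i\neq0$. For $0\leq i<m$ there is a natural equivalence of $A$-modules $(\iota N)_i\simeq\Sigma^{ik}N$.
\item We have $\rho_is_i\simeq\id$, $\rho_{i+1}s_i\simeq\Sigma^{k+1}$, and $\rho_ls_i\simeq0$ for $l\notin\{i,i+1\}$.
\end{enumerate}
Moreover, $\iota$ and the $s_i$ are fully faithful.
\end{lemm}

\begin{proof}
The unit $N\to(\iota N)_0$ is an equivalence since $B_0\simeq A$, so $\iota$ is fully faithful. The module $\rho\iota N\simeq A/a\wedge_AN$ is concentrated in weight zero. By \eqref{eq z}, the map $z\colon\Sigma^k(\iota N)_{i-1}\to(\iota N)_i$ is then an equivalence for $0<i<m$. This proves (1).

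For $M=s_iN$, the sequence \eqref{eq z} reads
\[\Sigma^ks_{i+1}N\to s_iN\to\bigvee_ls_l\rho_ls_iN.\]
As $m\geq2$, the first two terms lie in different weights. Looking at each weight, we find that $\rho_ls_iN\simeq0$ for $l\notin\{i,i+1\}$, and that the natural maps
\[s_iN\to s_i\rho_is_iN\qquad\text{and}\qquad s_{i+1}\rho_{i+1}s_iN\to\Sigma^{k+1}s_{i+1}N\]
are equivalences. The first of them is the unit. Since $s_i$ is conservative, the triangle identity shows that the counit $\rho_is_i\to\id$ is an equivalence, so $s_i$ is fully faithful. Applying this to $s_{i+1}$ and the second map gives $\rho_{i+1}s_i\simeq\Sigma^{k+1}$.

The base change functors $\iota$ and $\rho_i$ preserve perfect modules. So does $\ev_0$, because each $B_i$ is a suspension of $A$ by (1). For $s_i$, use the case $M=B(i)$ of \eqref{eq z}:
\begin{equation}\label{eq generators}
\Sigma^kB(i+1)\to B(i)\to s_i(A/a).\qedhere
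\end{equation}
\end{proof}

Let $\tr=\ev_0s_0\colon\Perf(A/a)\to\Perf(A)$ be restriction of scalars.

\begin{prop}\label{prop sod}
For every additive invariant $E$, the map
\[(\iota,s_1,\dots,s_{m-1})\colon E(A)\vee\bigvee_{0<i<m}E(A/a)\to E(\G)\]
is an equivalence. Furthermore, $\iota\circ\tr\simeq\sum_{i\in\Z/m}s_i$ as maps $E(A/a)\to E(\G)$.
\end{prop}

\begin{proof}
Consider the full subcategories of $\G$ given by the images of $s_1,\dots,s_{m-1},\iota$, in this order. For $i\neq0$ we have $\map(\iota N,s_iN')\simeq\map(N,\ev_0s_iN')\simeq0$. For $0<l<i<m$ we have $\map(s_iN,s_lN')\simeq\map(\rho_ls_iN,N')\simeq0$. So the sequence is semiorthogonal. Its terms are idempotent complete, hence the stable subcategory they generate is thick. This subcategory contains $B(m)=B(0)=\iota A$. By \eqref{eq generators} and descending induction it contains every $B(i)$, so it is all of $\G$. This proves the first claim.

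Now consider
\[(\ev_0,\rho_1,\dots,\rho_{m-1})\colon E(\G)\to E(A)\vee\bigvee_{0<i<m}E(A/a).\]
By Lemma~\ref{lemm functors}, its composite with $(\iota,s_1,\dots,s_{m-1})$ is a triangular matrix with identities on the diagonal. It is therefore an equivalence, and we may check the second claim after composing with it. Composing either side with $\ev_0$ gives $\tr$. For $l\neq0$ we have $\rho_l\iota\simeq0$, while
\[\rho_l\sum_is_i\simeq\rho_ls_l+\rho_ls_{l-1}\simeq1+(-1)^{k+1}=0\]
because $k$ is even.
\end{proof}

We put $E^{[m]}(A)=E(\G)_{h\Z/m}$, and we let $E(A\mid a)$ be the cofiber of $\tr\colon E(A/a)\to E(A)$. The map $\eta\colon E(A)\to E^{[m]}(A)$ is $\iota$ followed by the projection to homotopy orbits. With $\alpha=\alpha_E$, the composite $\alpha\eta$ is the map induced by $A\to B$.

\begin{prop}\label{prop cofiber}
There is an action of $\Z/m$ on $E(A\mid a)$ and a cofiber sequence
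\[E(A/a)\to E^{[m]}(A)\to E(A\mid a)_{h\Z/m}.\]
The composite of the first map with $\alpha$ is the transfer $E(B/z)\to E(B)$.
\end{prop}

\begin{proof}
The functor $s\colon\Pg(A/a)\to\G$ is equivariant, and $E(\Pg(A/a))\simeq(\Z/m)_+\wedge E(A/a)$. Taking weight zero parts gives a commutative square
\[\begin{array}{ccc}
E(\Pg(A/a))&\xrightarrow{\ s\ }&E(\G)\\
\big\downarrow&&\big\downarrow\\
E(A/a)&\xrightarrow{\ \tr\ }&E(A).
\end{array}\]
By Proposition~\ref{prop sod}, $s$ identifies the two vertical fibers, both of which are $\bigvee_{i\neq0}E(A/a)$. So the cofiber of $s$ is $E(A\mid a)$, which thereby acquires an action. Now take homotopy orbits. The last claim holds because $s_0$ becomes restriction along $B\to B/z$ when we forget the grading.
\end{proof}

\section{Adjoining roots and wedge summands}\label{sec splitting}

We assume Hypothesis~\ref{hypo} throughout this section.

\subsection{Away from $m$}

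\begin{theo}\label{theo tame}
For every additive invariant $E$, the map $\eta[1/m]$ is an equivalence and $\alpha[1/m]$ admits a retraction. If $A$ is connective, $k>0$ and $m$ is a unit in $\pi_0A$, then $K(A)\to K(\rt)$ admits a retraction.
\end{theo}

\begin{proof}
Let $\nu\colon E(B)\to E(A)$ be induced by restriction of scalars. By Lemma~\ref{lemm functors}(1), the map $\nu\alpha\eta$ is induced by $N\mapsto\bigvee_{0\leq i<m}\Sigma^{ik}N$. As $k$ is even,
\begin{equation}\label{eq transfer}
\nu\alpha\eta\simeq m.
\end{equation}
In particular $\eta[1/m]$ is injective on homotopy groups. The groups $\pi_*E^{[m]}(A)[1/m]$ are the coinvariants of $\pi_*E(\G)[1/m]$. By Proposition~\ref{prop sod}, they are generated by the images of $\iota$ and the $s_i$. The $s_i$ are shifts of $s_0$, so they agree in the coinvariants, and there $ms_0=\iota\circ\tr$. Hence $\eta[1/m]$ is also surjective. It now follows from \eqref{eq transfer} that $\alpha[1/m]$ has a retraction.

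For the last claim, let $\ell$ be a prime dividing $m$. The rings $A$ and $B$ are connective with $\ell$ invertible, so their $\TC/\ell$ vanishes. Since $k>0$, we have $\pi_0A\cong\pi_0B$. By Theorem~\ref{theo quoted}(d), $K(A)/\ell\to K(B)/\ell$ is an equivalence. Thus $m$ acts invertibly on the cofiber $Y$ of $K(A)\to K(B)$, and hence on the group $[Y,\Sigma K(A)]$. The boundary map $Y\to\Sigma K(A)$ is killed by $m$, by \eqref{eq transfer}. It is therefore null.
\end{proof}

\subsection{At an arbitrary prime}

To get from $K^{[m]}(A)$ back to $K(A)$ we must undo the homotopy orbits. For $p$-groups this is possible, up to finite extensions and retracts.

\begin{lemm}\label{lemm thick}
Let $G$ be a finite $p$-group and let $X$ be a spectrum with $G$-action. Then $T(j)\wedge X$ and $T(j)\wedge X_{hG}$ generate the same thick subcategory of spectra.
\end{lemm}

\begin{proof}
Let $\mathcal D$ be the $\infty$-category of $T(j)$-local spectra with $G$-action. Let $U\in\mathcal D$ be the localization of the dual of $F$, with the trivial action. For $Y\in\mathcal D$, Theorem~\ref{theo quoted}(a) gives
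\[\map(U,Y)\simeq F\wedge Y^{hG}\simeq T(j)\wedge Y_{hG},\qquad\map(G_+\wedge U,Y)\simeq T(j)\wedge Y.\]
Both functors $\mathcal D\to\Sp$ preserve colimits. The second is conservative, and so is the first by Theorem~\ref{theo quoted}(b). Thus $U$ and $G_+\wedge U$ are both compact generators of $\mathcal D$. Each of them therefore lies in the thick subcategory generated by the other. Now apply $\map(-,LX)$.
\end{proof}

\begin{theo}\label{theo split}
The map $L\alpha\colon LK^{[m]}(A)\to LK(\rt)$ is the inclusion of a wedge summand. The thick subcategory generated by $T(j)\wedge K(\rt)$ contains $T(j)\wedge K(A)$. If $p\mid m$, it also contains $T(j)\wedge K(A/a)$.
\end{theo}

\begin{proof}
The first claim is Proposition~\ref{prop norm}. Let $\mathcal T$ be the thick subcategory in the statement.

Suppose first that $m=p^r>1$. By the first claim, $\mathcal T$ contains $T(j)\wedge K(\G)_{h\Z/m}$. By Lemma~\ref{lemm thick} it contains $T(j)\wedge K(\G)$. By Proposition~\ref{prop sod}, both $K(A)$ and $K(A/a)$ are retracts of $K(\G)$.

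In general, write $m=dp^r$ with $p\nmid d$, and let $A'=A(\sqrt[d]{a})$. By \eqref{eq transitive} and the previous case, $\mathcal T$ contains $T(j)\wedge K(A')$, and also $T(j)\wedge K(A/a)$ if $r>0$. Finally, $T(j)\wedge K(A)$ is a retract of $T(j)\wedge K(A')$ by Theorem~\ref{theo tame}.
\end{proof}

\section{The complementary summand in the wild case}\label{sec wild}

In this section $m=p^r$. We compute $LW_K(R)$ for an arbitrary $m$-graded ring $R$, beginning with $\THH$ and $\TC$.

\subsection{The assembly map for THH and TC}

The cyclic bar construction of $R$ is graded by total weight. This gives an $S^1$-equivariant splitting $\THH(R)\simeq\bigvee_{i\in\Z/m}\THH(R)_i$, which is compatible with reducing the grading. The Tate diagonal multiplies weights by $p$. So the Frobenius of $\THH(R)$ is a sum of equivariant maps
\begin{equation}\label{eq frobenius}
\varphi\colon\THH(R)_i\to\big(\THH(R)_{pi}\big)^{tC_p},
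\end{equation}
see \cite[Appendix A]{AMMN} and \cite[Section 5]{ABM}.

\begin{lemm}\label{lemm thh}
As a map of spectra with $S^1$-action, $\alpha_{\THH}$ is the inclusion of the summand $\THH(R)_0$.
\end{lemm}

\begin{proof}
Model $R$ by a cofibrant monoid in $m$-graded symmetric spectra. The generators $R(i)$ span a spectral category with object set $\Z/m$ and with mapping spectra $R_{i-i'}$. The group $\Z/m$ acts on it by translating the objects. Forgetting the grading is the invariant functor to the one-object category $R$ given by the inclusions $R_{i-i'}\to R$. By Morita invariance \cite{BM}, $\THH(\Pg(R))$ is the realization of the cyclic spectrum
\[[n]\mapsto\bigvee_{(i_0,\dots,i_n)\in(\Z/m)^{n+1}}R_{i_0-i_1}\wedge R_{i_1-i_2}\wedge\dots\wedge R_{i_n-i_0}.\]
The group permutes these summands freely. Taking differences identifies the orbits of tuples $(i_0,\dots,i_n)$ with the tuples of weights whose sum is zero. So in each simplicial degree the homotopy orbits map by an equivalence to the weight zero part of $R^{\wedge(n+1)}$.
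\end{proof}

\begin{prop}\label{prop tc}
Let $R$ be connective. After $p$-completion, $W_{\TC}(R)$ has a finite filtration whose quotients are the spectra $\Sigma(\THH(R)_i)_{hS^1}$ for $0<i<m$. This filtration splits after applying $L$.
\end{prop}

\begin{proof}
For $0\leq l\leq r$, let $\G_l$ be the category of perfect graded modules over $R$ with its grading reduced modulo $p^l$. The reduction functors $\G_{l+1}\to\G_l$ are equivariant along $\Z/p^{l+1}\to\Z/p^l$. Setting $X^l=\THH(\G_l)_{h\Z/p^l}$, we obtain maps of cyclotomic spectra
\[X^r\to X^{r-1}\to\dots\to X^0=\THH(R).\]
By Lemma~\ref{lemm thh}, the $S^1$-equivariant map $X^l\to X^0$ is the inclusion of the summands whose weights are divisible by $p^l$.

Let $Y^l$ be the cofiber of $X^{l+1}\to X^l$ in cyclotomic spectra. As a spectrum with $S^1$-action, it is the wedge of the $\THH(R)_i$ with $0<i<m$ of $p$-adic valuation $l$. By \eqref{eq frobenius}, the Frobenius of $X^l$ factors through $(X^{l+1})^{tC_p}$. Since $X^l\to Y^l$ has an equivariant section, the Frobenius of $Y^l$ is equivariantly null. As $Y^l$ is connective, \cite[Corollary 1.5 and Lemma II.4.2]{NS} give $p$-adic equivalences
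\[\TC(Y^l)\simeq\mathrm{fib}\big(\mathrm{can}\colon(Y^l)^{hS^1}\to(Y^l)^{tS^1}\big)\simeq\Sigma(Y^l)_{hS^1}.\]

Next, the canonical map
\[\TC(\G_l)_{h\Z/p^l}\to\TC(X^l)\]
is a $p$-adic equivalence. Indeed, $\THH(\G_l)$ is connective by \eqref{eq Lambda}. The functor $\TC/p$ is exact and lowers connectivity by at most one \cite[Section 2]{CMM}. So the claim follows by approximating $B\Z/p^l$ with its finite skeleta.

Thus, $p$-adically, $\TC(X^l)\to\TC(R)$ is the assembly map for the grading reduced modulo $p^l$. In particular $W_{\TC}(R)$ is the cofiber of $\TC(X^r)\to\TC(X^0)$, and the spectra $\TC(X^l)$ provide the filtration.

By Proposition~\ref{prop norm}, each map $L\TC(X^{l+1})\to L\TC(R)$ has a retraction. It factors through $L\TC(X^{l+1})\to L\TC(X^l)$, so this map has a retraction too. Hence the filtration splits after applying $L$.
\end{proof}

\subsection{The assembly map for $K$-theory}

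\begin{theo}\label{theo graded}
For every $p^r$-graded ring $R$, connective or not, there is an equivalence
\[LW_K(R)\simeq\bigvee_{0<i<p^r}L\Sigma\big(\THH(R)_i\big)_{hS^1}.\]
\end{theo}

\begin{proof}
Put $\Phi(R)=LW_K(R)$. By \eqref{eq Lambda} and Theorem~\ref{theo quoted}(c), $\Phi$ inverts $T(j-1)\vee T(j)$-equivalences. If $j=1$, then $\Phi(R[1/p])\simeq0$ by Lemma~\ref{lemm orbits} and Theorem~\ref{theo quoted}(e).

Suppose first that $R$ is discrete. Then $R$ is $T(i)$-acyclic for all $i\geq1$. So $\Phi(R)\simeq0$ if $j\geq2$, and $\Phi(R)\simeq\Phi(R[1/p])\simeq0$ if $j=1$. The spectrum $\THH(R)$ is $T(j)$-acyclic as well, so $LW_{\TC}(R)\simeq0$ by Proposition~\ref{prop tc}.

Suppose next that $R$ is connective. Apply Theorem~\ref{theo quoted}(d) to $R$ and to $\Lambda R$. It shows that the fiber of the trace $\Phi(R)\to LW_{\TC}(R)$ does not change if we replace $R$ by $\pi_0R$. By the discrete case this fiber vanishes, and Proposition~\ref{prop tc} gives the result.

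In general, let $cR\to R$ be the connective cover. Its fiber is bounded above, so it is a $T(i)$-equivalence for all $i\geq1$. Smash products and colimits preserve $T(j)$-equivalences, so the right hand side of the theorem is the same for $cR$ and $R$. If $j\geq2$, we also have $\Phi(cR)\simeq\Phi(R)$, and we are done.

If $j=1$, form the pullback of graded rings $R'=R\times_{R[1/p]}cR[1/p]$. The map $cR\to R'$ is a $T(0)\vee T(1)$-equivalence, so $\Phi(cR)\simeq\Phi(R')$. The map $R'\to R$ is an equivalence modulo $p$. It therefore induces an equivalence between the categories of $p$-power torsion perfect modules, and so does $\Lambda R'\to\Lambda R$. By the localization sequences for inverting $p$, the fiber of $\Phi(R')\to\Phi(R)$ agrees with the fiber of $\Phi(R'[1/p])\to\Phi(R[1/p])$. The latter is zero.
\end{proof}

\begin{theo}\label{theo wild}
Assume Hypothesis~\ref{hypo} with $m=p^r$.
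\begin{enumerate}
\item There is an equivalence, extending $L\alpha$,
\[LK^{[m]}(A)\vee\bigvee_{0<i<m}L\Sigma\big(\THH(\rt)_i\big)_{hS^1}\simeq LK(\rt).\]
\item If $LA\simeq0$, then $L\alpha$ is an equivalence, and
\[LK(\rt\mid z)\simeq L\big(K(A\mid a)_{h\Z/m}\big).\]
\item If $A$ is connective and $k>0$, then after $p$-completion the cofiber of $\alpha$ has a finite filtration with quotients $\Sigma(\THH(\rt)_i)_{hS^1}$ for $0<i<m$.
\end{enumerate}
\end{theo}

\begin{proof}
Part (1) combines Theorems~\ref{theo split} and~\ref{theo graded}. If $LA\simeq0$, then $B$ is $T(j)$-acyclic, and hence so are $\THH(B)$ and the spectra $(\THH(B)_i)_{hS^1}$. So $L\alpha$ is an equivalence, and the formula in (2) follows from Proposition~\ref{prop cofiber}.

In (3), the graded ring $\pi_0B=\pi_0A$ is concentrated in weight zero. So $W_K(\pi_0B)$ and $W_{\TC}(\pi_0B)$ vanish. By Theorem~\ref{theo quoted}(d) for $B$ and $\Lambda B$, the trace $W_K(B)\to W_{\TC}(B)$ is a $p$-adic equivalence. Now apply Proposition~\ref{prop tc}.
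\end{proof}

\begin{rema}\label{rema general m}
The complement is determined by $\THH(A)$ and its module structure, since \cite[Proposition 4.14]{ABM} gives
\[\THH(\rt)_i\simeq\THH(A)\wedge_{\THH(\sph[\sigma_{mk}])}\THH(\sph[\sigma_k])_i.\]
For $m=dp^r$ with $p\nmid d$, Theorem~\ref{theo wild} applies to the tame extension $A'=A(\sqrt[d]{a})$ by \eqref{eq transitive}. It gives
\[LK(\rt)\simeq LK^{[p^r]}(A')\vee\bigvee_{0<i<m,\ p^r\nmid i}L\Sigma\big(\THH(\rt)_i\big)_{hS^1}.\]
\end{rema}

\section{Redshift and counterexamples}\label{sec redshift}

\subsection{Redshift for wild root adjunctions}

\begin{corr}\label{corr redshift}
Assume Hypothesis~\ref{hypo} with $A$ of height $n\geq1$. If $A$ exhibits redshift, then $\rt$ does too. If $m=p^r>1$, then the spectra
\[T(n+1)\wedge K(\rt)\qquad\text{and}\qquad T(n+1)\wedge\big(K(A)\vee K(A/a)\big)\]
generate the same thick subcategory. In particular, one of them vanishes if and only if the other does.
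\end{corr}

\begin{proof}
The spectrum $B$ is a finite wedge of suspensions of $A$, so it has height $n$. By Theorem~\ref{theo quoted}(c), it exhibits redshift exactly when $T(n+1)\wedge K(B)\not\simeq0$. The first claim thus follows from Theorem~\ref{theo split}. If $m=p^r>1$, then Theorem~\ref{theo wild}(2) gives $T(n+1)\wedge K(B)\simeq T(n+1)\wedge K(\G)_{h\Z/m}$. We conclude by Lemma~\ref{lemm thick} and Proposition~\ref{prop sod}.
\end{proof}

For $m=p^r>1$, the two spectra in Corollary~\ref{corr redshift} therefore share every property that defines a thick subcategory. Examples are having finite homotopy groups in each degree, being $K(n+1)$-acyclic, and being $K(n+1)$-local.

\begin{exam}
All $E_1$ $MU$-algebra forms of $\bpn$ and of $k(n)$ exhibit redshift, by Angelini-Knoll \cite{AK} and by Angelini-Knoll, Hahn and Wilson \cite{AKHW}. By Corollary~\ref{corr redshift}, so does every root adjunction of these rings. This includes $\bpn(\sqrt[p^r]{p})$ for all $r$.

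Now let $A$ be an $E_3$ form of $\bpn$ as in \cite{HW}, let $m=p^r$, and let $a=cv_n^m$ with $c\in\Z_{(p)}^\times$. Then $A/a$ is acyclic for $T(n)$ and $T(n+1)$, so $L_{T(n+1)}K(A/a)\simeq0$ by Theorem~\ref{theo quoted}(c). Proposition~\ref{prop cofiber} and Theorem~\ref{theo wild}(2) give
\[L_{T(n+1)}K(\rt)\simeq L_{T(n+1)}K(\bpn)_{h\Z/p^r},\]
with homotopy orbits formed $T(n+1)$-locally. The groups $T(n+1)_*K(\bpn)$ are finite in each degree by \cite{HW}. Hence the same is true of $T(n+1)_*K(\rt)$.
\end{exam}

\subsection{Failure of the naive splitting}

Our counterexamples all come from one observation.

\begin{lemm}\label{lemm unit}
Let $R$ be an $E_\infty$-ring with even homotopy groups and with a unit $u\in\pi_kR$. Let $A=R[t^{\pm1}]$ with $|t|=0$, and let $a=tu^m$. Choose any structure as in Hypothesis~\ref{hypo}. If $K(A)\to K(\rt)$ has a retraction, then $1\in K_0(R)$ is divisible by $m$. If it has a retraction after applying $L$, then $1\in\pi_0LK(R)$ is divisible by $m$.
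\end{lemm}

\begin{proof}
The element $y=zu^{-1}\in\pi_0B$ satisfies $y^m=t$. So the class $[t]\in K_1(A)$ maps to $m[y]\in K_1(B)$. A retraction would make $[t]$ divisible by $m$ in $K_1(A)$, respectively in $\pi_1LK(A)$. The boundary map of the localization sequence for $R[t]\to R[t^{\pm1}]$, followed by restriction of $t$-power torsion modules to $R$, is a map $K(A)\to\Sigma K(R)$. It sends $[t]$ to $\pm[R[t]/t]=\pm1$.
\end{proof}

\begin{theo}\label{theo sharp}
Let $p\mid m$ and $n\geq1$. Let $E_n$ be a Lubin--Tate spectrum of height $n$, with a unit $u\in\pi_2E_n$. Put $A=(\tau_{\geq0}E_n)[t^{\pm1}]$ and $a=tu^m$. Then, for any structure as in Hypothesis~\ref{hypo}, the map $K(A)\to K(\rt)$ has no retraction, even after $T(n+1)$-localization.
\end{theo}

The ring $A$ is a connective $p$-local $E_\infty$-ring of height $n$ with even homotopy groups. In particular, the required structure exists.

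\begin{proof}
Take $j=n+1$, and let $\tilde A=E_n[t^{\pm1}]$ with the structure induced from $A$. The maps $A\to\tilde A$ and $\rt\to\tilde A(\sqrt[m]{a})$ have bounded above fibers. By Theorem~\ref{theo quoted}(c), they induce equivalences on $LK$. If $LK(A)\to LK(\rt)$ had a retraction, Lemma~\ref{lemm unit} would make $p$ invertible in the ring $\pi_0LK(E_n)$. Since $LK(E_n)$ is $p$-complete, it would vanish. This contradicts Yuan's theorem that $L_{T(n+1)}K(E_n)\not\simeq0$ \cite{Yuan}.
\end{proof}

\begin{rema}
The other two assumptions for the integral splitting in Theorem~\ref{theo tame} are also needed, for every $m>1$. Apply Lemma~\ref{lemm unit} to $R=H\mathbb Q$ with $k=0$ and $u=1$, and to $R=H\mathbb Q[u^{\pm1}]$ with $|u|=k>0$. In both cases $m$ is invertible in $A$ and $K_0(R)\cong\Z$, so there is no retraction. The first example shows that $k>0$ cannot be dropped, and the second that connectivity cannot be dropped.
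\end{rema}

\begin{thebibliography}{BMCSY}
\footnotesize

\bibitem[AK]{AK} G.~Angelini-Knoll, \emph{Syntomic cohomology of truncated Brown--Peterson spectra}, arXiv:2602.14380.

\bibitem[AKHW]{AKHW} G.~Angelini-Knoll, J.~Hahn and D.~Wilson, \emph{Syntomic cohomology of Morava $K$-theory}, arXiv:2410.07048.

\bibitem[AMMN]{AMMN} B.~Antieau, A.~Mathew, M.~Morrow and T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem[ABM]{ABM} C.~Ausoni, H.~\"O.~Bay{\i}nd{\i}r and T.~Moulinos, \emph{Adjunction of roots, algebraic $K$-theory and chromatic redshift}, arXiv:2211.16929. We follow the numbering of the arXiv version.

\bibitem[BCSY]{BCSY} T.~Barthel, S.~Carmeli, T.~M.~Schlank and L.~Yanovski, \emph{The chromatic Fourier transform}, Forum Math. Pi 12 (2024); arXiv:2210.12822.

\bibitem[Bay]{Bay} H.~\"O.~Bay{\i}nd{\i}r, \emph{Algebraic $K$-theory of the two-periodic first Morava $K$-theory}, arXiv:2305.14308.

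\bibitem[BMCSY]{BMCSY} S.~Ben-Moshe, S.~Carmeli, T.~M.~Schlank and L.~Yanovski, \emph{Descent and cyclotomic redshift for chromatically localized algebraic $K$-theory}, J. Amer. Math. Soc. 38 (2025), 521--583.

\bibitem[BLS]{BLS} D.~Bergh, V.~A.~Lunts and O.~M.~Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. 22 (2016).

\bibitem[BM]{BM} A.~J.~Blumberg and M.~A.~Mandell, \emph{Localization theorems in topological Hochschild homology and topological cyclic homology}, Geom. Topol. 16 (2012).

\bibitem[CMM]{CMM} D.~Clausen, A.~Mathew and M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).

\bibitem[CMNN1]{CMNN1} D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent in algebraic $K$-theory and a conjecture of Ausoni--Rognes}, J. Eur. Math. Soc. 22 (2020).

\bibitem[CMNN2]{CMNN2} D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024); arXiv:2011.08233.

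\bibitem[DGM]{DGM} B.~I.~Dundas, T.~G.~Goodwillie and R.~McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem[HW]{HW} J.~Hahn and D.~Wilson, \emph{Redshift and multiplication for truncated Brown--Peterson spectra}, Ann. of Math. 196 (2022).

\bibitem[HN]{HN} L.~Hesselholt and T.~Nikolaus, \emph{Topological cyclic homology}, in: Handbook of homotopy theory, CRC Press, 2020; arXiv:1905.08984.

\bibitem[IU]{IU} A.~Ishii and K.~Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. 67 (2015).

\bibitem[Kuh]{Kuhn} N.~J.~Kuhn, \emph{Tate cohomology and periodic localization of polynomial functors}, Invent. Math. 157 (2004).

\bibitem[LMMT]{LMMT} M.~Land, A.~Mathew, L.~Meier and G.~Tamme, \emph{Purity in chromatically localized algebraic $K$-theory}, J. Amer. Math. Soc. 37 (2024).

\bibitem[LRRV]{LRRV} W.~L\"uck, H.~Reich, J.~Rognes and M.~Varisco, \emph{Assembly maps for topological cyclic homology of group algebras}, arXiv:1607.03557.

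\bibitem[Lur]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mal]{Mal} C.~Malkiewich, \emph{Coassembly and the $K$-theory of finite groups}, Adv. Math. 307 (2017).

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem[SST]{SST} S.~Scherotzke, N.~Sibilla and M.~Talpo, \emph{Parabolic semi-orthogonal decompositions and Kummer flat invariants of log schemes}, arXiv:1803.06398.

\bibitem[Yua]{Yuan} A.~Yuan, \emph{Examples of chromatic redshift in algebraic $K$-theory}, arXiv:2111.10837.

\end{thebibliography}

\end{document}
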